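# Exact UV attractor of the rank-4 tensor field model at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ultraviolet behavior of the just renormalizable rank-4 $U(1)$ tensor field theory from its large-$N$ renormalization group flow, without truncation. The flow has a line of interacting fixed points that starts at the Gaussian one. We obtain its single-trace effective action, with full momentum dependence, and its two relevant critical exponents in closed form. The line ends where these exponents meet. To every order of perturbation theory, it attracts all trajectories that stay weakly coupled in the UV. The model is therefore asymptotically safe, and no weakly coupled trajectory with a sextic interaction is asymptotically free. The line differs from the attractor previously found in a truncation, which does not survive the two-loop correction.

## I. Introduction

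Matrix models describe two-dimensional quantum gravity through scaling limits [1], which can be understood as fixed points of a flow in the matrix size [2]. Tensor field theories carry this idea to higher dimensions. Their first renormalizable example is the rank-4 sextic model of Ben Geloun and Rivasseau [3].

The benchmark for such theories is the Grosse–Wulkenhaar model. Its beta function vanishes to all orders in the UV, so it has a line of fixed points through the Gaussian one [4].

For the rank-4 model the literature is divided. Two- and four-loop calculations were interpreted as asymptotic freedom [5]. Ben Geloun and Koslowski [6] then applied the functional renormalization group equation (FRGE) to a five-coupling truncation. They found a line of fixed points on which the two sextic couplings cancel, $g_{6,1}=-g_{6,2}$, and took it as evidence of asymptotic safety. Lahoche and Ousmane Samary [7], using an approximate closure constrained by Ward identities, again reported asymptotic freedom in the sector $g_{6,2}=0$. Local potential approximations relate that sector to the three-dimensional vector model [8]. In a related $SU(2)$ model, asymptotic freedom fails for positive couplings and truncations suggest a UV fixed point [9].

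This letter settles the question for the autonomous large-$N$ flow considered in [6]. There are three results.

1. The untruncated flow has a line of fixed points with $g_{6,2}=0$ and vanishing anomalous dimension, labeled by a sextic coupling $u$. We construct it for $0\le u<1/4$ with a mass-like regulator, and for $0\le u\le 1/10$ with a class of regulators containing Litim's.
2. The two relevant exponents on the line are exactly $2$ and $1+\frac2\pi\arcsin\frac{3u}{1-u}$.
3. To every order of perturbation theory, there is no other fixed point near the Gaussian one, and no trajectory with $g_{6,2}\neq0$ remains near it in the UV.

Our tool is the melonic gap equation. Closed equations of this kind are known for quartic tensor field theories [10], and their variational form is familiar from [11]. The model for the mechanism is the tricritical vector model of Bardeen, Moshe and Bander [12]. The lines of fixed points known for long-range tensor-valued fields on spacetime [13] belong to a different class of theories, in which the indices do not propagate.

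## II. Model and Flow equation

The field is a complex tensor $\phi_{p_1p_2p_3p_4}$, and $\Delta=\sum_cp_c^2$. We take $p_c\in\mathbb Z$ as in [3], with a UV cutoff $|p_c|\le\Lambda$. Restricting to $p_c\ge0$ as in [6] gives a factor $1/2$ per face at large $N$, which only rescales the couplings by positive constants.

For an operator $C$ on tensors, let $C_c$ be its partial trace over the three colors other than $c$. A matrix of color $c$ acts on tensors through the index $p_c$. We write $M_c=(\phi\bar\phi)_c$. The action is $S=\bar\phi K\phi+U[\phi\bar\phi]$, where $K$ tends to a multiple of $\Delta$ as $\Lambda\to\infty$, and

$$
U[C]=\mu\,{\rm Tr}\,C+\frac\lambda2\sum_c{\rm Tr}\,C_c^2+\frac w2({\rm Tr}\,C)^2+\frac g3\sum_c{\rm Tr}\,C_c^3+f\sum_{c<d}{\rm Tr}(C\,C_cC_d).\tag{1}
$$

The running dimensionless couplings corresponding to $\mu,\lambda,w,g,f$ are denoted $\bar m,g_{4,1},g_{4,2},g_{6,1},g_{6,2}$, as in [6]. They are read off from the vertex functions at zero momenta. We call the last interaction in (1) branching.

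The effective average action obeys Wetterich's equation [14],

$$
N\partial_N\Gamma_N=\tfrac12{\rm Tr}\big[(N\partial_NR_N)(\Gamma_N^{(2)}+R_N)^{-1}\big],\tag{2}
$$

with the Hessian taken in $(\phi,\bar\phi)$. We allow $R_N=N^2r(\Delta/N^2)$ with any continuous, piecewise smooth profile satisfying

$$
\max(1-y,0)\le r(y)\le1.\tag{3}
$$

The lower bound is Litim's profile [14]. The upper bound, $r=1$, is the mass-like regulator.

## III. Beyond truncation

### The large-N effective action

We send $N\to\infty$ with $\Lambda/N$, $\mu/N^2$, $\lambda/N$ and the external $p/N$ fixed. Afterwards we remove the cutoff. We consider all vertex functions whose boundary graph is a union of melonic bubbles.

A melonic bubble has a canonical pairing of its fields. In (1) the pairs are the factors $C$. In a vacuum graph, lines and canonical pairs alternate along closed cycles. Call the graph a cactus if the incidence graph of cycles and vertices, with one edge per pair, is a tree.

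We use the basic theorem of the $1/N$ expansion [15]. A connected vacuum graph with $V$ connected melonic vertices and $L$ lines has at most $3(L-V)+4$ faces, with equality exactly for melonic graphs, which are the cacti. If $V_w$ of the vertices are double traces, split each in two and apply the theorem to the at most $V_w+1$ components. The bound becomes $3(L-V)+4+V_w$, again with equality exactly for cacti.

Now take a one-particle irreducible graph with $2n$ legs and $b$ boundary components. Closing the boundary along its canonical pairs adds $n$ lines and $3n+b$ faces. The original graph therefore has

$$
F\le3(L-V)+4+V_w-b
$$

faces. Its amplitude scales as $N^{F-2L+V_\lambda}$. Since $L=3(V_g+V_f)+2(V_\lambda+V_w)-n$, the exponent is at most $4-n-b$, with equality exactly when the closed graph is a cactus.

In that case each added line is alone on its cycle, since otherwise the original graph would be disconnected or reducible. The leading graphs are thus cacti in which some canonical pairs are replaced by $\phi\bar\phi$. Being trees, they are summed by a stationary value:

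$$
\Gamma_N[\phi]=\operatorname*{stat}_G\Big\{\bar\phi K\phi+{\rm Tr}[(K+R_N)G]-{\rm Tr}\ln G+U[\phi\bar\phi+G]\Big\},\tag{4}
$$

$$
G^{-1}=K+R_N+U'[\phi\bar\phi+G].\tag{5}
$$

Sums over closed faces become integrals, and field-independent terms are dropped. Differentiating (4) gives the large-$N$ form of (2),

$$
N\partial_N\Gamma_N={\rm Tr}\big[(N\partial_NR_N)\,G\big],\qquad G^{-1}=\frac{\delta\Gamma_N}{\delta(\phi\bar\phi)}+R_N ,
$$

which parallels that of vector models [16]. Equation (4) solves it with all powers of the field, all multi-trace terms and all momentum dependence retained.

### Removing the cutoff

Let $\int_\Lambda$ denote integration over $[-\Lambda,\Lambda]^3$, and set

$$
\rho=\int_\Lambda\frac{d^3q}{q^2},\qquad a_0(p)=\frac1{2\pi^2}\int_\Lambda d^3q\Big[\frac1{q^2}-\frac1{q^2+p^2}\Big].
$$

For $\alpha,\beta>0$ we have the elementary integrals

$$
\int_{\mathbb R^3}\!d^3q\Big[\frac1{q^2}-\frac1{q^2+\alpha^2}\Big]=2\pi^2\alpha,\qquad
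\int_{\mathbb R^3}\frac{d^3q}{(q^2+\alpha^2)(q^2+\beta^2)}=\frac{2\pi^2}{\alpha+\beta}.\tag{6}
$$

In particular $a_0(p)$ increases to $|p|$ as $\Lambda\to\infty$. Consider the $N$-independent action

$$
S_u=\bar\phi K\phi+\frac g3\sum_c{\rm Tr}(M_c-\rho)^3,\qquad K=\Delta-u\sum_ca_0(p_c)^2,\qquad u=4\pi^4g.\tag{7}
$$

This is (1) with $f=w=0$, $\lambda=-2g\rho$ and $\mu=4g\rho^2$. The kinetic operator is $(1-u)\Delta+O(|p|^3/\Lambda)$, where the correction is a convenient choice of cutoff shape. Since $M_c\ge0$, the action is bounded below for $0\le u<1$.

We claim that **all large-$N$ vertex functions of (7), and their derivatives with respect to $\mu$, have finite limits as $\Lambda\to\infty$**. This holds for $0\le u\le1/10$ with any profile (3), and for $0\le u<1/4$ with $r=1$.

Set $N=1$. Equation (5) reads

$$
G=\Big(\Delta+R+\sum_c\sigma_c\Big)^{-1},\qquad\sigma_c=u(a_c^2-a_0^2),\qquad a_c=\frac{\rho-G_c-M_c}{2\pi^2}.\tag{8}
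$$

*The propagator.* At $\phi=0$ write $\sigma_c=s(p_c)$ and $a_c=a(p_c)$. Then (8) becomes $s=T_\Lambda[s]$, where

$$
T_\Lambda[s]=u\,(a-a_0)(a+a_0),\qquad a(p)-a_0(p)=\frac1{2\pi^2}\int_\Lambda d^3q\Big[\frac1{p^2+q^2}-G(p,q)\Big].
$$

We use these formulas for all real $p$. For $s\ge0$, both factors of $T_\Lambda[s]$ are nonnegative and increase with $s$ and with $\Lambda$.

Put $m^2=1/(1-4u)$. If $0\le s\le um^2$, then $R+\sum_cs(p_c)\le m^2$. By (6), $a-a_0\le\sqrt{p^2+m^2}-|p|$, and so $T_\Lambda[s]\le um^2$. The iterates $T_\Lambda^k[0]$ therefore increase to a solution with

$$
0\le s_\Lambda\le um^2,\qquad a(p)\le\sqrt{p^2+m^2}.\tag{9}
$$

By monotone convergence, $s_\Lambda$ increases with $\Lambda$ to the solution $\lim_kT_\infty^k[0]$.

For $r=1$ and $\Lambda=\infty$ the iterates are constants, $s_{k+1}=u(1+4s_k)$. Restoring $N$, the limit is

$$
G=\frac1{\Delta+m^2},\qquad a(p)=\sqrt{p^2+m^2},\qquad m^2=\frac{N^2}{1-4u}.\tag{10}
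$$

*The linearized equations.* Expand (8) in $\phi\bar\phi$. Each order of $\sigma_c$ contains terms of two types. In the first, the color-$c$ strands end on external legs, so the matrix indices $p,p'$ are external momenta. In the second, the strand passes through, so the term is a diagonal function of a free index. Define

$$
\Pi(p,p')=\frac1{2\pi^2}\int_\Lambda d^3q\,G(p,q)G(p',q)
$$

with the vacuum propagator. At a given order, an unknown of the first type is multiplied by $1-\tau$, where

$$
\tau=u\,[a(p)+a(p')]\,\Pi(p,p').
$$

The unknowns $\xi_c$ of the second type are acted on by $1-T'$, where

$$
(T'\xi)_c(p)=\frac{u\,a(p)}{\pi^2}\int_\Lambda d^3q\,G(p,q)^2\Big[\xi_c(p)+\sum_{d\ne c}\xi_d(q_d)\Big].\tag{11}
$$

In the supremum norm, $\|T'\|\le4u\sup_p2a(p)\Pi(p,p)$.

Since $G\le1/\max(1,p^2+q^2)$, we have

$$
\Pi(p,p')\le\min\Big\{\frac1{|p|+|p'|},\frac8{3\pi}\Big\}.
$$

Together with (9) this gives

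$$
\tau\le u\Big(1+\frac{16m}{3\pi}\Big),\qquad\|T'\|\le4u\sqrt{1+3m^2}.
$$

Both bounds are below $1$ for $u\le1/10$, where $m^2\le5/3$.

For $r=1$, equations (6) and (10) give $\Pi\to1/[a(p)+a(p')]$, so $\tau\to u$. At every cutoff,

$$
2a(p)\Pi(p,p)\le\sqrt{\frac{p^2+m^2}{p^2+1}},
$$

which tends to $1$ at large $p$. On compact sets $s_\Lambda$ converges uniformly, by Dini's theorem. Hence $\limsup_\Lambda\|T'\|\le4u<1$.

In both cases $1-\tau$ and $1-T'$ are inverted by geometric series, uniformly for large $\Lambda$.

*Higher vertices.* Proceed by induction on the order in $\phi\bar\phi$, solving for the first type before the second. The sources are built from terms already determined. Each loop in them is an integral over at most three momenta of at least two propagators times bounded functions, so it converges.

If a loop carries a free index $p$, it is $O(1/(1+|p|))$. In $\sigma_c=u(a_c^2-a_0^2)$ it is multiplied either by another such loop or by one factor $a(p)\le|p|+m$. All sources are therefore bounded, and so are the solutions. Dominated convergence gives their limits as $\Lambda\to\infty$. A change of $\mu$ is a bounded source and is treated in the same way. This proves the claim.

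For small complex $u$ the same estimates make $T_\Lambda$ a contraction on a small ball, uniformly in $\Lambda$. The solution is thus the convergent sum of the cactus graphs, and the limit also holds order by order in $u$.

### Closed form

For $r=1$ the single-trace part of $\Gamma_N$ can be found explicitly. In that part, the colors $d\ne c$ enter $G_c$ only through their vacuum values. Let $A=\sqrt{p_c^2+m^2}$, and define the matrix $Y$ by $Y^2=A^2+\sigma_c-um^2$. By (6), $a_c=Y-M_c/2\pi^2$, so (8) becomes

$$
Y^2=(1-u)A^2+u\,[Y-(1-u)B]^2,\qquad B=\frac{M_c}{2\pi^2(1-u)}.
$$

Although $A$ and $B$ do not commute, this is equivalent to $(Y+uB)^2=A^2+uB^2$. The solution with $Y=A$ at $B=0$ is

$$
Y=\sqrt{A^2+uB^2}-uB,\qquad a_c=\sqrt{A^2+uB^2}-B.\tag{12}
$$

The derivative of the interaction part of $\Gamma_N$ with respect to $M_c$ is $\sigma_c-um^2=Y^2-A^2$. Integrating gives

$$
\Gamma_N^{\rm single}=\bar\phi(\Delta+4um^2)\phi+\frac{2\pi^2(1-u)}3\sum_c{\rm Tr}\Big[u(1+u)B^3-2(A^2+uB^2)^{3/2}+2A^3\Big].\tag{13}
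$$

The square-root term is even in $B$. The single-trace six-point vertex is therefore exactly independent of both the momenta and $N$.

## IV. Beta functions at large N

We now restore $f$ and $w$. We take $r=1$ and choose $\mu,\lambda$ to cancel the power divergences. Finite changes of these relevant parameters affect the marginal flow only through inverse powers of $N$. As RG time we use $t=\ln m$, where $m$ is the renormalized mass of the regulated propagator. For (7) it is proportional to $N$.

Let $g^*_{4,2}$ be the double-trace coupling of the solution of Sec. III, regarded as a function of $g_{6,1}$. Set

$$
v=g_{4,2}-g_{4,2}^*(g_{6,1}),\qquad\kappa=(g_{6,1},g_{6,2},v).
$$

By Theorem 1 of [3], counterterms for the five operators in (1) and for $\bar\phi\Delta\phi$ make the model finite to all orders. The beta functions are consequently formal power series in $\kappa$. We show that

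$$
\begin{aligned}
\partial_tg_{6,1}&=g_{6,2}\,O(\kappa^2),\\
\partial_tg_{6,2}&=12\pi^3g_{6,2}^2\,[1+O(\kappa)],\\
\partial_tv&=2\pi^2v^2\,[1+O(\kappa)]-24\pi\,g_{6,2}\,[1+O(\kappa)].
\end{aligned}\tag{14}
$$

The factors of $g_{6,2}$ and $v$ displayed here divide the corresponding terms at every order.

Write $X_c=C_c-\rho$. Up to a shift of $\mu$ and $\lambda$, the branching term of (1) is $f\sum_{c<d}{\rm Tr}(CX_cX_d)$.

*Dependence on $w$.* A double-trace vertex separates a cactus into two parts with no common strand. If the boundary is connected, one part has no external legs and only shifts the mass. At fixed $m$, the field normalization and both sextic couplings are thus independent of $w$. The first two beta functions do not depend on $v$.

*The plane $f=0$.* By (13), $g_{6,2}=0$ and $g_{6,1}$ is constant on this plane. If also $w=0$, then $v=0$ at all scales. To first order in $w$, and apart from a mass shift, (4) changes by $\frac w2(\partial_\mu\Gamma_N)^2$. This has a finite limit by Sec. III, so it contains no $\ln(\Lambda/m)$. Hence $\partial_tv$ is divisible by $v^2$ when $g_{6,2}=0$.

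*First order in $f$.* By stationarity, (4) changes by

$$
f\sum_{c<d}\big[\bar\phi X_cX_d\phi+{\rm Tr}(GX_cX_d)\big],
$$

evaluated on the solution with $f=0$. The second term expands into products of single-color traces and contains no branching bubble. In the first term, (12) gives

$$
X_c=-2\pi^2A+\frac{M_c}{1-u}+O(M_c^2),
$$

up to multi-trace terms. Therefore $g_{6,2}=f/(1-u)^2+O(f^2)$, with no logarithm at any order in $u$. So $\partial_tg_{6,2}$ is divisible by $g_{6,2}^2$.

*Leading coefficients.* Let $\ell=\ln(\Lambda/m)$, and let $X(p)=-2\pi^2\sqrt{p^2+m^2}$ be the vacuum value of $X_c$. Up to a constant, the first-order self-energy is

$$
g\sum_cX(p_c)^2+f\sum_{c<d}X(p_c)X(p_d)+3f\sum_c\int_\Lambda d^3q\,G(p_c,q)X(q_1).
$$

Only the last term has a divergent derivative with respect to $p_c^2$. Keeping only logarithms, the field normalization is $Z=1+\epsilon$, where

$$
\epsilon=-3f\int_\Lambda d^3q\,G^2X(q_1)\simeq6\pi^2f\int d^3q\,\frac{|q_1|}{q^4}=12\pi^3f\,\ell.\tag{15}
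$$

The second-order term of (4) is $-\frac12{\rm Tr}(G\,\delta\Sigma)^2$, where $\delta\Sigma$ is the field-dependent part of $U'$. A connected boundary requires the fields in both factors to be attached to one color $c$, with the other three colors integrated. The terms of $\delta\Sigma$ that qualify are

$$
gM_c^2+f\sum_{d\ne c}(\phi\bar\phi M_d)_c\qquad\text{(quartic in the field)},
$$

$$
g\{X,M_c\}+f\sum_{d\ne c}\big(\phi\bar\phi X(p_d)\big)_c+fM_c\sum_{d\ne c}X(q_d)\qquad\text{(quadratic in the field)}.
$$

A sextic vertex takes one factor from each line. Since $\int d^3q\,G^2$ converges, a logarithm requires the last term, and the integral is again (15). The result is

$$
\epsilon\,g\sum_c{\rm Tr}M_c^3+2\epsilon\,f\sum_{c<d}\bar\phi M_cM_d\phi .
$$

After division by $Z^3$,

$$
g_{6,1}\simeq g\,\frac{1+3\epsilon}{(1+\epsilon)^3}\simeq g,\qquad g_{6,2}\simeq f\,\frac{1+2\epsilon}{(1+\epsilon)^3}\simeq f-12\pi^3f^2\ell.\tag{16}
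$$

The double trace receives

$$
6f(\bar\phi\phi)^2\!\int\! d^2q\,G-\frac{w^2}2(\bar\phi\phi)^2\!\int\! d^4q\,G^2\simeq\frac12(\bar\phi\phi)^2\,(24\pi f-2\pi^2w^2)\,\ell .
$$

By the preceding steps, every other logarithm in $v$ is of higher order and is a multiple of $f$ or $w^2$. Since $\partial_t\ell=-1$, we obtain (14).

## V. UV Attractor

### The line of fixed points

Once the cutoff is removed from (7), $N$ is the only scale. A vertex function with $2n$ legs and $b$ boundary components is then homogeneous of degree $4-n-b$ in $(p,N)$. Every dimensionless vertex function is therefore independent of $N$, and **each $u$ in the range of Sec. III gives a fixed point of the untruncated flow with $\eta=0$**.

For $r=1$ the five couplings are

$$
\bar m^*=\frac{4u}{1-4u},\qquad g_{4,1}^*=-\frac{u}{\pi^2(1-u)\sqrt{1-4u}},\qquad g_{4,2}^*=-\frac{4u(2-h)}{\pi^3(1-u)}\cot\frac{\pi h}2,
$$

$$
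g_{6,1}^*=\frac{u(1+u)}{4\pi^4(1-u)^2},\qquad g_{6,2}^*=0,\tag{17}
$$

where $h\in(0,1]$ is defined by

$$
\cos\frac{\pi h}2=\frac{3u}{1-u}.\tag{18}
$$

All entries except $g_{4,2}^*$ are read off from (13). That entry and the exponents follow from inverting $1-T'$.

On even, color-symmetric functions, (10) and (11) give

$$
(T'\xi)(p)=u\,\xi(p)+\frac{3u}\pi\int dq\,\frac{\sqrt{p^2+m^2}}{p^2+q^2+m^2}\,\xi(q).
$$

We borrow a substitution from the three-boson problem [17]: $p=m\sinh x$ and $q=m\sinh y$. Using $\cosh^2x+\sinh^2y=\cosh(x+y)\cosh(x-y)$ and the evenness of $\xi$, we find

$$
(T'\xi)(x)=u\,\xi(x)+\frac{3u}\pi\int\frac{\xi(y)\,dy}{\cosh(x-y)}.\tag{19}
$$

The Fourier transform of $1/(\pi\cosh x)$ is $1/\cosh(\pi\omega/2)$. For a bounded source $j$, the bounded solution of $\xi=j+T'\xi$ is therefore $\xi=(j+k*j)/(1-u)$, with

$$
\hat k(\omega)=\frac{\cos\frac{\pi h}2}{\cosh\frac{\pi\omega}2-\cos\frac{\pi h}2},\qquad k(x)=\frac2\pi\cot\frac{\pi h}2\;\frac{\sinh(2-h)x}{\sinh2x}.\tag{20}
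$$

To find $g_{4,2}^*$, put $\phi$ on the zero mode, with $\bar\phi\phi=\nu$. At first order in $\nu$, the term of the first type in $\sigma_c$ equals $Ng_{4,1}^*\nu$ at index zero. In the loops of the other colors it acts as $(Ng_{4,1}^*\nu/m)\,\delta(x)$. Through the integral term of (19) it induces $\xi=(Ng_{4,1}^*\nu/m)\,k(x)$. The double-trace part of the self-energy is $g_{4,2}^*\nu=4\xi(0)$, which gives the value in (17).

### Critical exponents

We say that a perturbation has exponent $\theta$ if its dimensionless amplitude scales as $N^{-\theta}$. Relevant directions then have $\theta>0$, opposite to the convention of [6]. The response of $\Gamma_N$ to any $N$-independent change of the action solves the linearized flow.

A change of $\mu$ is equivalent to a shift of $N^2$ in (10). Its exponent is exactly $2$.

For the quartic direction, take $0<u<1/4$ and add

$$
\tfrac12\,\delta\lambda\sum_c{\rm Tr}\big[\chi(p_c)(M_c-\rho)^2\big]
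$$

to (7). Here $\chi$ is the indicator of $|p|\le\Lambda'$. It regularizes the composite operator and is removed after $\Lambda$. The source in the linearized gap equation is $j=-2\pi^2\delta\lambda\,m\chi\cosh x$.

By (20), $k(x)$ is asymptotic to a positive multiple of $e^{-h|x|}$. As $h<1$, the convolution $k*j$ is dominated by the ends of its range, where $e^{|y|}\simeq2\Lambda'/m$. Hence

$$
\lim_{\Lambda'\to\infty}\Lambda'^{\,h-1}\xi=c(u)\,\delta\lambda\;m^h\cosh\Big(h\,{\rm arsinh}\frac pm\Big),\qquad c(u)\ne0 .
$$

The convergence is dominated by a multiple of $(1+|p|)^h$. Since $h<1$, inserting $\xi$ in the recursion of Sec. III gives convergent loops and bounded sources. The perturbations of the higher vertices thus converge after the same rescaling.

The dimensionless perturbation $\xi/N^2$ scales as $N^{h-2}$. The two relevant exponents are therefore

$$
\boxed{\;\theta_1=2,\qquad\theta_2=2-h=1+\frac2\pi\arcsin\frac{3u}{1-u}\;}\tag{21}
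$$

They reduce to the canonical values $2$ and $1$ at $u=0$. Since $\theta_2$ increases strictly with $u$, the fixed points are inequivalent, and the line is not the orbit of a field redefinition.

The exponents meet at $u=1/4$, where the branch (10) ends. Indeed, for $r=1$ a bounded solution $s\ge0$ must satisfy $\inf s\ge u(N^2+4\inf s)$, which is impossible for $u\ge1/4$ and $N>0$. At $u=1/4$ and $N=0$, on the other hand, $G=(\Delta+m^2)^{-1}$ solves the gap equation for every $m$. This is the tensor analogue of the Bardeen–Moshe–Bander point [12].

### The critical surface

Keep any finite number of orders in (14), including the leading terms. Choose a box around $\kappa=0$ in which all three brackets lie between $1/2$ and $2$. There are three cases as $t\to\infty$.

- If $g_{6,2}>0$, then $\partial_tg_{6,2}\ge6\pi^3g_{6,2}^2$, and the trajectory leaves the box.
- If $g_{6,2}<0$, then $|g_{6,2}(t)|\ge(|g_{6,2}(0)|^{-1}+24\pi^3t)^{-1}$ and $\partial_tv\ge12\pi|g_{6,2}|$. The integral of the right side diverges, so the trajectory again leaves the box.
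- If $g_{6,2}=0$, then $g_{6,1}$ is constant and $\pi^2v^2\le\partial_tv\le4\pi^2v^2$. The trajectory leaves the box if $v>0$, and tends to $v=0$ if $v\le0$.

The only fixed points in the box are thus the line (17) and its continuation to small negative $u$. The trajectories that remain in the box are exactly those with

$$
g_{6,2}=0,\qquad g_{4,2}\le g_{4,2}^*(g_{6,1}).\tag{22}
$$

All of them end on the line. Within the five-coupling model, each of these fixed points attracts along the two relevant directions (21) and along one marginally relevant half-line. A trajectory reaches the Gaussian point only if both sextic couplings vanish.

## VI. Conclusion

The large-$N$ flow of the rank-4 model has an exact line of interacting UV fixed points, obtained from actions that are bounded below. This establishes, for that flow, the asymptotic safety proposed in [6]. It also gives the exponents along the line and its endpoint.

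The attractor found in [6] has $g_{6,2}\ne0$ away from the Gaussian point, and is excluded near that point by (14). The reason is visible in the one-loop quartic vertex,

$$
g\,[X(p_c)+X(p_c')]+f\sum_{d\ne c}[X(p_d)+X(p_d')].
$$

A truncation to zero momenta sees only one linear combination of $g$ and $f$, and so allows a cancellation. The two terms depend on different colors and cannot cancel as functions. The growth of the second term produces the logarithm (15).

Our results also contradict the asymptotic freedom reported in [5, 7]. The two-loop combinatorics of [5] nevertheless provides an independent check. For color-symmetric couplings, its Theorem 1 reads

$$
g^{\rm ren}=g,\qquad f^{\rm ren}=f\,[1+2gS^1+3f(S^1+S^{12})].
$$

The sums $S^1$ and $S^{12}$ are treated there as logarithmically divergent, but each contains a linearly divergent tadpole. Once $\rho$ is subtracted from that tadpole, $S^1$ is finite and $3S^{12}\simeq-12\pi^3\ell$. This reproduces (16), including its sign.

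In the vector model, corrections in the inverse number of components destroy the tricritical line. Here $N$ is the RG scale itself. By the power counting of [3], the omitted graphs are, after mass renormalization, suppressed by powers of that scale at each perturbative order.

The fixed points and exponents above are exact in the coupling at large $N$, whereas the classification (22) holds order by order. We have not constructed the measure at finite $N$, and we do not exclude further fixed points at strong coupling or with non-melonic interactions added to the action.
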